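\documentclass[12pt,a4paper]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand\x{\mathbf x}
\newcommand\y{\mathbf y}
\newcommand\bR{\mathbb R}
\newcommand\e{\mathbb E}
\newcommand\p{\mathbb P}
\newcommand\cE{\mathcal E}
\newcommand\cK{\mathcal K}
\newcommand\one{\mathbf 1}
\newcommand\ii{\mathrm i}
\newcommand\wh{\widehat}
\newcommand\pto{\stackrel{\mathbb P}\rightarrow}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\var}{Var}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\begin{center}
\Large The Marchenko-Pastur law for random tensors of arbitrary degree
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider sample covariance matrices whose samples consist of the $\binom nd$ square-free monomials of degree $d$ in independent variables $X_1,\ldots,X_n$ with zero mean and unit variance. With no restriction on $d$ and no further assumption on the variables, we prove that the limiting spectral distribution is the Marchenko-Pastur law if and only if $\sum_\alpha\e\min\{u_\alpha^2,|u_\alpha|\}\to0$, where $u_\alpha=d(X_\alpha^2-1)/n$. In particular, the law holds for random signs even when $d$ is proportional to $n$, although quadratic forms then fail to concentrate. For i.i.d.\ variables with a fixed distribution, we also find all other possible limits, assuming only two moments. The proofs rest on a criterion for general isotropic samples that involves only the norm of one sample and the inner product of two.
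\end{abstract}

\section{Introduction}

This paper is concerned with the spectrum of the matrices
\[
\wh\Sigma_N=\frac1N\sum_{k=1}^N\x_k\x_k^\top,
\]
where $\x_1,\ldots,\x_N$ are independent copies of a random vector $\x$ in $\bR^p$ and $p$ grows proportionally to $N$. Our main object is the following model of Bryson, Vershynin, and Zhao \cite{BVZ}.

\begin{definition}\label{RT}\normalfont
Let $1\leqslant d\leqslant n$ and $p=\binom nd$. Let $X_1,\ldots,X_n$ be independent real random variables with $\e X_\alpha=0$ and $\e X_\alpha^2=1$. In the \emph{random tensor model}, $\x$ is the vector with entries $\prod_{\alpha\in i}X_\alpha$, where $i$ ranges over the $d$-element subsets of $\{1,\ldots,n\}$.
\end{definition}

For bounded fourth moments, the Marchenko-Pastur (MP) law was obtained in \cite{BVZ} when $d^3=o(n)$. Yaskov \cite[Theorem 2.3]{Y23} proved it under the condition
\begin{equation}\label{eq:Y}
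\max_{\alpha}\Big(d\,\e X_\alpha^2\one(dX_\alpha^2>n)+\frac{d^2}n\,\e X_\alpha^4\one(dX_\alpha^2\leqslant n)\Big)\to0,
\end{equation}
which forces $d^2=o(n)$. He also showed that \eqref{eq:Y} is necessary when the $X_\alpha$ are copies of one fixed variable that is not a random sign. For random signs, he later proved the MP law when $\min\{d,n-d\}=o(n)$ \cite{Y25}. Xie \cite{X1} treated the critical case $d^2/n\to\lambda$ for copies of a fixed variable with finite fourth moment; the limit is then a free compound Poisson law with lognormal jumps. In the range $d^2=o(n)$, Diaconu \cite{D} and Cheng and Mikulincer \cite{CM} give extensions in other directions, the latter to dependent $X_\alpha$.

The usual route to the MP law (see \cite{BZ}, \cite{PP}, \cite{Y16}) is the concentration property

\smallskip
(A) $(\x^\top A\x-\tr A)/p\pto0$ for all sequences of matrices $A$ with bounded spectral norms.
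\smallskip

\noindent In \cite{X1} and \cite{X2} it is replaced by a radial version, with $\|\x\|^2\tr A/p$ in place of $\tr A$. Neither version can cover all degrees. Indeed, let the $X_\alpha$ be random signs and let $A$ be the permutation matrix induced by exchanging the indices $1$ and $2$. Then $\|\x\|^2=p$ and
\begin{equation}\label{eq:fail}
\frac{\x^\top A\x-\tr A}p=\frac{2d(n-d)}{n(n-1)}X_1X_2,
\end{equation}
which tends to zero only in the range of \cite{Y25}.

We find a necessary and sufficient condition for the MP law in the full generality of Definition \ref{RT}. The degree is arbitrary, and the distributions of the $X_\alpha$ may depend on $\alpha$ and $N$. The result contains the theorems of \cite{Y23} and \cite{Y25} quoted above, and shows that the restriction on $d$ for random signs can be dropped. We also extend the limit theorem of \cite{X1} to variables that have infinite fourth moments or different distributions. Heavy tails give critical degrees other than $\sqrt n$ and limits with non-lognormal jumps.

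Instead of (A), we use the randomness of the resolvent: its quadratic forms concentrate as soon as a typical sample is almost orthogonal to all the others. This leads to a criterion for the MP law for arbitrary isotropic vectors. The necessary and sufficient conditions of \cite{Y16} are stated through concentration of certain quadratic forms, whereas ours involve only two scalar random variables. Sufficient conditions that allow (A) to fail were found by a martingale method in \cite{Y24}; we have not determined how they compare with the sufficiency half of our criterion.

The results are stated in Section \ref{results} and proved in Section \ref{proofs}. The proofs of two lemmas are given in the Supplementary material.

\section{Main results}\label{results}

We first fix the notation. All limits are taken as $N\to\infty$ along an infinite set of integers, and we always assume that
\[
\rho_N:=p/N\to\rho\in(0,\infty).
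\]
The numbers $p,n,d$ and all distributions may depend on $N$. A prime marks an independent copy of a random vector. We call $\x$ isotropic if $\e\x\x^\top=I_p$, which is the case in Definition \ref{RT}, and we put
\[
R:=\|\x\|^2/p.
\]
The spectral, Hilbert-Schmidt, and trace norms of a matrix are $\|A\|$, $\|A\|_2$, and $\|A\|_1$. The positive semidefinite order is written $\preceq$, and $\mu_A$ is the empirical spectral distribution of a symmetric $A$. Let $[n]_k$ be the family of $k$-element subsets of $\{1,\ldots,n\}$. For $z\in\bR^n$, set
\[
z(i):=\prod_{\alpha\in i}z_\alpha,\qquad e_k(z):=\sum_{i\in[n]_k}z(i),\qquad s_k(z):=e_k(z)\Big/\binom nk .
\]
Products and squares of vectors in $\bR^n$ are taken entrywise.

For every probability measure $\nu$ on $[0,\infty)$, there is a unique probability measure $\mu_{\rho,\nu}$ on $[0,\infty)$ such that $m(t)=\int(\lambda+t)^{-1}\mu_{\rho,\nu}(d\lambda)$ satisfies
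\begin{equation}\label{eq:m}
\frac1{m(t)}=t+\int\frac{r\,\nu(dr)}{1+\rho\,m(t)r},\qquad t>0
\end{equation}
(see \cite{MP}, and \cite{X2} for this generality). It is a free compound Poisson law. We have $\mu_{\rho,\delta_0}=\delta_0$, and $\mu_\rho:=\mu_{\rho,\delta_1}$ is the MP law. The latter is supported in $[0,(1+\sqrt\rho)^2]$, and its moments of orders $1,2,4$ are $1$, $1+\rho$, and $1+6\rho+6\rho^2+\rho^3$. We say that the MP law holds if
\begin{equation}\label{eq:mp}
\mu_{\wh\Sigma_N}\to\mu_\rho\quad\text{weakly almost surely.}
\end{equation}

Two conditions will take the place of (A).

\smallskip
(B) For every $\eta>0$, there are events $\cE=\cE(N,\eta)$ with $\p(\cE)\geqslant1-\eta$ such that $\y=\x\one(\cE)$ satisfies $\e(\y^\top\y')^4=o(p^3)$.

\smallskip
(C) For every $\kappa>0$, there are numbers $\ell_N$ with $\big\|\e[\x\x^\top/(1+\kappa R)]-\ell_NI_p\big\|_1=o(p)$.

\begin{theorem}\label{th:1}
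Let $\x$ be isotropic. For each $t\geqslant2$, the equation
\begin{equation}\label{eq:M}
M=\Big(tI_p+\e\frac{\x\x^\top}{1+\x^\top M\x/N}\Big)^{-1}
\end{equation}
has a unique solution $M_t\succeq0$. Under {\rm(B)},
\begin{equation}\label{eq:de}
p^{-1}\tr(\wh\Sigma_N+tI_p)^{-1}-p^{-1}\tr M_t\to0\quad\text{almost surely.}
\end{equation}
If, in addition, {\rm(C)} holds and $R$ converges in distribution to $\nu$, then $\mu_{\wh\Sigma_N}\to\mu_{\rho,\nu}$ weakly almost surely.
\end{theorem}

For the MP law, condition (B) is also necessary, and it takes a simpler form.

\begin{theorem}\label{th:2}
For isotropic $\x$, the following are equivalent:

{\rm(i)} the MP law \eqref{eq:mp} holds;

{\rm(ii)} $R\pto1$ and $p\,\p(|\x^\top\x'|>\varepsilon p)\to0$ for every $\varepsilon>0$;

{\rm(iii)} $R\pto1$ and {\rm(B)} holds.
\end{theorem}

Since $\e(\x^\top\x')^2=p$, Chebyshev's inequality always gives $p\,\p(|\x^\top\x'|>\varepsilon p)\leqslant\varepsilon^{-2}$. Thus (ii) only asks to improve this bound from $O(1)$ to $o(1)$.

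We turn to the random tensor model. Put $Z_\alpha=X_\alpha^2$, so that $R=s_d(Z)$, and define
\begin{equation}\label{eq:H}
\begin{gathered}
q=\frac dn,\qquad u_\alpha=q(Z_\alpha-1),\qquad W=\prod_{\alpha=1}^n(1+u_\alpha),\\
h_\alpha=\e\min\{u_\alpha^2,|u_\alpha|\},\qquad H=\sum_{\alpha=1}^nh_\alpha .
\end{gathered}
\end{equation}
As $p\to\infty$, we have $n\to\infty$ and, eventually, $d\leqslant n-1$.

\begin{theorem}\label{th:3}
In the random tensor model, {\rm(B)} holds if $d\to\infty$ or $H\to0$.
\end{theorem}

In particular, when $d\to\infty$, the approximation \eqref{eq:de} is valid for every choice of the $X_\alpha$. The next theorem is our main result.

\begin{theorem}\label{th:4}
Let $\x$ follow the random tensor model with $\binom nd/N\to\rho\in(0,\infty)$.

{\rm(a)} The MP law \eqref{eq:mp} holds if and only if $H\to0$, that is,
\[
\sum_{\alpha=1}^n\e\min\Big\{\frac{d^2}{n^2}(X_\alpha^2-1)^2,\ \frac dn|X_\alpha^2-1|\Big\}\to0 .
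\]

{\rm(b)} If $H\to\infty$, then $\mu_{\wh\Sigma_N}\to\delta_0$ weakly almost surely.

{\rm(c)} Let $H=O(1)$, $d\to\infty$, $d=o(n)$, and $\sum_\alpha h_\alpha^2=o(q)$. If $W$ converges in distribution to $\nu$, then $\mu_{\wh\Sigma_N}\to\mu_{\rho,\nu}$ weakly almost surely.
\end{theorem}

Condition \eqref{eq:Y} implies $H\to0$, because
$h_\alpha\leqslant q\,\e Z_\alpha\one(qZ_\alpha>1)+q^2\e Z_\alpha^2\one(qZ_\alpha\leqslant1)+q^2$.
For random signs $H=0$, so the MP law holds for all $1\leqslant d\leqslant n-1$, in spite of \eqref{eq:fail}. More generally, for uniformly bounded $X_\alpha$ it holds if and only if $(d/n)^2\sum_\alpha(\e X_\alpha^4-1)\to0$.

In (c), the assumption $\sum h_\alpha^2=o(q)$ follows from the others in two cases. If $X_1,\ldots,X_n$ have a common law, possibly depending on $N$, then $\sum h_\alpha^2=qH^2/d$. If the family of all $X_\alpha^2$ is uniformly integrable, then $\max h_\alpha=o(q)$.

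When $d$ is bounded and $H\not\to0$, as happens for sparse matrices, the theorem shows that the MP law fails but does not identify a limit. This case cannot occur for a fixed distribution, and there the description is complete.

\begin{corollary}\label{cor}
Let the $X_\alpha$ be copies of a fixed variable $\xi$ with $\e\xi=0$ and $\e\xi^2=1$, and let $d=d(N)$ be arbitrary. If $W$ converges in distribution to $\nu$, then $\mu_{\wh\Sigma_N}\to\mu_{\rho,\nu}$ weakly almost surely.

In particular, let $\p(\xi^2>z)\sim cz^{-\gamma}$ as $z\to\infty$, where $c>0$ and $1<\gamma<2$, and let $cn(d/n)^\gamma\to\theta\in(0,\infty)$. Then the convergence holds with the law $\nu$ on $(0,\infty)$ given by
\begin{equation}\label{eq:heavy}
\int r^{\ii\tau}\nu(dr)=\exp\Big(\ii\tau\theta\int_0^\infty\big((1+v)^{\ii\tau-1}-1\big)v^{-\gamma}\,dv\Big),\qquad\tau\in\bR .
\end{equation}
\end{corollary}

Since $W\geqslant0$ and $\e W=1$, the laws of $W$ are tight, so the corollary describes every subsequential limit. If $\e\xi^4<\infty$ and $d^2/n\to\lambda$, then $\nu$ is lognormal and we recover the theorem of \cite{X1}.

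The quantity $H$ enters through the following nonasymptotic law of large numbers.

\begin{theorem}\label{th:5}
Let $Z_1,\ldots,Z_n$ be independent nonnegative variables with mean one, let $1\leqslant d\leqslant n$ and $R=s_d(Z)$, and use the notation \eqref{eq:H}. Put $F(h)=e^{2h}\sum_{j\geqslant0}h^{j/2}/\sqrt{j!}$. Then, for $U\in\{R,W\}$,
\[
\frac{2H}{H+10}\leqslant\e|U-1|\leqslant F(H)-1,\qquad\text{and}\qquad\e|R-W|\leqslant\frac{F(4H)}d .
\]
\end{theorem}

As $\e|U-1|=2\e(1-U)_+$, it follows that $U\pto1$ if and only if $H\to0$, and that $U\pto0$ if $H\to\infty$. For copies of a fixed variable, a criterion for $R\pto1$ was obtained by the saddle-point method in \cite[Theorem 2.4]{Y23}. Our lower bound treats $R$ as a likelihood ratio instead, as is customary in the detection of sparse mixtures. The comparison of $R$ with $W$ is an $L_1$ version of the $L_2$ argument in \cite{X1}; see \cite{EH} for earlier work on the regime $d^2\sim\lambda n$.

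\section{Proofs}\label{proofs}

Theorem \ref{th:5} is proved last, and its proof uses none of the other results. We will need the following bound, valid for every random variable $U\geqslant0$ and $\kappa>0$:
\begin{equation}\label{eq:swap}
\Big\|\e\frac{\x\x^\top}{1+\kappa R}-\e\frac{\x\x^\top}{1+\kappa U}\Big\|_1\leqslant p\,\e\frac{\kappa R|R-U|}{1+\kappa R}\leqslant p\,\e|R-U| .
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:1}]
We use the leave-one-out scheme of \cite{BZ} and \cite{PP}. The Efron-Stein inequality was applied to quadratic forms of resolvents in \cite{EK}.

\emph{Step 1: stability of \eqref{eq:M}.} Fix $t\geqslant2$. For $M\succeq0$, put
\[
\Lambda(M)=\e\frac{\x\x^\top}{1+\x^\top M\x/N},\qquad\Psi(M)=(tI_p+\Lambda(M))^{-1}.
\]
Since $0\preceq\Lambda(M)\preceq I_p$, the map $\Psi$ takes values in $\cK=\{M:(t+1)^{-1}I_p\preceq M\preceq t^{-1}I_p\}$. For $M^*\in\cK$,
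\begin{equation}\label{eq:K}
\frac{\|\x\|^2}{1+\x^\top M^*\x/N}\leqslant(t+1)N .
\end{equation}
Hence, for $M\succeq0$ and $M^*\in\cK$, isotropy gives
\[
\|\Lambda(M)-\Lambda(M^*)\|_1\leqslant(t+1)\,\e|\x^\top(M-M^*)\x|\leqslant(t+1)\|M-M^*\|_1 .
\]
By the resolvent identity and $(t+1)/t^2\leqslant3/4$, we get $\|\Psi(M)-\Psi(M^*)\|_1\leqslant\frac34\|M-M^*\|_1$. So $\Psi$ has a unique fixed point $M_t$, and
\begin{equation}\label{eq:stab}
\|M-M_t\|_1\leqslant4\|M-\Psi(M)\|_1\quad\text{for all }M\succeq0 .
\end{equation}

\emph{Step 2: concentration.} Fix $\eta>0$ and intersect the event in (B) with $\{R\leqslant1/\eta\}$. For the resulting event $\cE$ and $\y=\x\one(\cE)$,
\[
\p(\cE^c)\leqslant2\eta,\qquad\|\y\|^2\leqslant p/\eta,\qquad\e\y\y^\top\preceq I_p,\qquad\e(\y^\top\y')^4=o(p^3).
\]
Let $T=\e(\y\otimes\y)(\y\otimes\y)^\top$. For every nonrandom symmetric $A$,
\begin{equation}\label{eq:four}
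\e(\y^\top A\y')^4=\tr\big[(T(A\otimes A))^2\big]\leqslant\|A\|^4\|T\|_2^2=\|A\|^4\,\e(\y^\top\y')^4 .
\end{equation}
Take i.i.d.\ copies $(\x_k,\y_k)$ of $(\x,\y)$, and put $S=N^{-1}\sum_k\y_k\y_k^\top$ and $G=(S+tI_p)^{-1}$. Define $G_1$ in the same way with $\y_1$ omitted, and $G_{1k}$ with $\y_1$ and $\y_k$ omitted. Let $M=\e G_1$. By the operator convexity of the inverse, $M\in\cK$. Set
\[
D=1+\y_1^\top G_1\y_1/N,\qquad D_0=\e(D\,|\,\y_1)=1+\y_1^\top M\y_1/N .
\]
The Sherman-Morrison formula gives $0\leqslant\y_1^\top(G_{1k}-G_1)\y_1\leqslant(\y_1^\top G_{1k}\y_k)^2/N$ for $k\geqslant2$. We apply the Efron-Stein inequality conditionally on $\y_1$, and then \eqref{eq:four} conditionally on $G_{1k}$, to obtain
\begin{equation}\label{eq:ES}
\e(D-D_0)^2\leqslant\sum_{k=2}^N\frac{\e(\y_1^\top G_{1k}\y_k)^4}{N^4}\leqslant\frac{\e(\y^\top\y')^4}{t^4N^3}\to0 .
\end{equation}

\emph{Step 3: proof of \eqref{eq:de}.} By symmetry and $\y_1^\top G=\y_1^\top G_1/D$, the identity $I_p=(S+tI_p)G$ yields $I_p=t\,\e G+\e[\y_1\y_1^\top G_1/D]$. As $\y_1$ and $G_1$ are independent,
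\[
I_p-(tI_p+\Lambda(M))M=t\,\e(G-G_1)+\e\Big[\Big(\frac1D-\frac1{D_0}\Big)\y_1\y_1^\top G_1\Big]-\e\Big[\frac{\x\x^\top\one(\cE^c)}{1+\x^\top M\x/N}\Big]M .
\]
The first term on the right has trace norm at most $1$, since $G_1-G$ has rank at most one and lies between $0$ and $I_p/t$. The trace norm of the second is at most $(p/\eta)\e|D-D_0|=o(p)$ by \eqref{eq:ES}. That of the third is at most $2\eta(t+1)N/t\leqslant3\eta N$ by \eqref{eq:K}. Multiplying on the left by $\Psi(M)$ and using \eqref{eq:stab}, we find
\[
\|M-M_t\|_1\leqslant6\eta N+o(p).
\]
Removing one sample changes the trace of the resolvent by at most $1/t$. Therefore $|\e\tr(\wh\Sigma_N+tI_p)^{-1}-\tr M|\leqslant(2\eta N+1)/t$. Since $\eta$ is arbitrary, the left side of \eqref{eq:de} has mean $o(1)$. By the same bounded difference property and McDiarmid's inequality, it deviates from its mean by more than $\varepsilon$ with probability at most $2e^{-2\varepsilon^2p^2/N}$. The Borel-Cantelli lemma gives \eqref{eq:de}.

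\emph{Step 4: the scalar equation.} Let $m=m(t)$ be as in \eqref{eq:m}, and now take $M=(\rho m/\rho_N)I_p$. Condition (C) with $\kappa=\rho m$ says that $\|\Lambda(M)-\ell_NI_p\|_1=o(p)$. Taking traces, we see that
\[
\ell_N=\e\frac R{1+\rho mR}+o(1)\to\frac1m-t .
\]
Thus $\|\Psi(M)-M\|_1=o(p)$, and $p^{-1}\tr M_t\to m(t)$ by \eqref{eq:stab}. Almost surely, $\int(\lambda+t)^{-1}\mu_{\wh\Sigma_N}(d\lambda)\to m(t)$ for all rational $t\geqslant2$. By analyticity, every vague limit point of $\mu_{\wh\Sigma_N}$ equals $\mu_{\rho,\nu}$. This is a probability measure, so the convergence is weak.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:2}]
Since $R\geqslant0$ and $\e R=1$, the relation $R\pto1$ is equivalent to $\e|R-1|\to0$. In that case (C) follows from \eqref{eq:swap} with $U=1$, so Theorem \ref{th:1} gives (iii)$\Rightarrow$(i).

Under (ii), we have $\p(R\leqslant2)\to1$, and $\y=\x\one(R\leqslant2)$ satisfies
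\[
\e(\y^\top\y')^4\leqslant\varepsilon^2p^2\,\e(\x^\top\x')^2+16p^4\,\p(|\x^\top\x'|>\varepsilon p)=(\varepsilon^2+o(1))p^3
\]
for all $\varepsilon>0$. Hence (ii)$\Rightarrow$(iii).

Assume (i). For fixed $K>1$, put $\y=\x\one(R\leqslant K)$ and $R_K=R\one(R\leqslant K)$. Let $S=N^{-1}\sum_k\y_k\y_k^\top\preceq\wh\Sigma_N$ be built from the truncated samples. We have $e^{\y\y^\top/N}\preceq I_p+e^{K\rho_N}\y\y^\top/N$. Iterating the Golden-Thompson inequality as in \cite{AW}, we get
\[
p^{-1}\e\tr e^S\leqslant\|\e e^{\y\y^\top/N}\|^N\leqslant\exp(e^{K\rho_N})=O(1).
\]
So every power of $\lambda$ is uniformly integrable with respect to the measures $\e\mu_S$. The ordered eigenvalues of $S$ do not exceed those of $\wh\Sigma_N$. Testing against $\min\{\lambda,L\}^j$ and letting $L\to\infty$, we deduce from (i) that
\begin{equation}\label{eq:mom}
\limsup p^{-1}\e\tr S^j\leqslant\int\lambda^j\mu_\rho(d\lambda),\qquad j\geqslant1 .
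\end{equation}

The relation $R\pto1$ is known from \cite{Y16}; here is a short derivation. The rank of $\wh\Sigma_N-S$ has mean at most $N/K$. The rank inequality, applied to $\min\{\lambda,L\}$ with $L=(1+\sqrt\rho)^2$, gives
\[
1\geqslant\e R_K=p^{-1}\e\tr S\geqslant1-L/(K\rho)+o(1).
\]
Also, $p^{-1}\e\tr S^2\geqslant\rho_N\e R_K^2+(1-1/N)(\e R_K)^2$. Together with \eqref{eq:mom} for $j=2$, this shows that $\limsup_N\e(R_K-1)^2\to0$ as $K\to\infty$. Since $\p(R\neq R_K)\leqslant1/K$, we get $R\pto1$.

Now let $K=2$ and $B_j=\e R^{j-1}\y\y^\top$, so that $\e(\y\y^\top)^j=p^{j-1}B_j$. Then $\|B_j\|\leqslant2^{j-1}$ and
\[
\|B_j-I_p\|_1\leqslant p\,\e\big[R\,|R^{j-1}\one(R\leqslant2)-1|\big]=o(p).
\]
Hence any fixed product of the $B_j$ has trace $p+o(p)$. In the expansion
\[
p^{-1}\e\tr S^4=\frac1{pN^4}\sum_{k_1,\ldots,k_4}\e\tr(\y_{k_1}\y_{k_1}^\top\cdots\y_{k_4}\y_{k_4}^\top),
\]
group the terms by the partition of $\{1,2,3,4\}$ that records equal indices. The fifteen partitions are of three kinds.
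\begin{itemize}
\item A partition into $b$ cyclic intervals contributes $\rho^{4-b}+o(1)$. For $b=1,2,3,4$ there are $1,6,4,1$ of them.
\item Each of $\{1,3\},\{2\},\{4\}$ and $\{2,4\},\{1\},\{3\}$ contributes at least $\rho+o(1)$, because $\e(\y^\top B_1\y)^2\geqslant(\tr B_1^2)^2$.
\item The partition $\{1,3\},\{2,4\}$ contributes $(\rho^2+o(1))\,\e(\y^\top\y')^4/p^3$.
\end{itemize}
The first two kinds already account for the fourth moment of $\mu_\rho$. So \eqref{eq:mom} forces $\e(\y^\top\y')^4=o(p^3)$. Finally, $\e[(\x^\top\x')^2\,|\,\x]=pR$, and therefore
\[
p\,\p(|\x^\top\x'|>\varepsilon p)\leqslant\frac{\e(\y^\top\y')^4}{\varepsilon^4p^3}+\frac{2\,\e R\one(R>2)}{\varepsilon^2}\to0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:3}]
Condition (B) says that, for each $\eta$, the infimum of $p^{-3}\e(\y^\top\y')^4$ over admissible events tends to zero. It therefore suffices to verify it along a further subsequence of any subsequence.

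If $H\to\infty$, then $R\pto0$ by Theorem \ref{th:5}. Take $\cE=\{R\leqslant\varepsilon_N\}$, where $\varepsilon_N\to0$ so slowly that $\p(\cE)\to1$. Then $\e(\y^\top\y')^4\leqslant\varepsilon_N^2p^2\,\e(\x^\top\x')^2=o(p^3)$.

We may thus assume that
\begin{equation}\label{eq:reg}
H=O(1),\qquad H=o(d),\qquad q\to q_0\in[0,1].
\end{equation}
The idea is that a large inner product in degree $d$ forces large inner products in the neighbouring degrees, where Chebyshev's inequality gives more.

\begin{lemma}\label{l1}
Assume \eqref{eq:reg} and fix $\eta>0$. There are a constant $L$ and Borel sets $\Omega=\Omega_N\subseteq\bR^n$, with $\p((X_\alpha)_{\alpha=1}^n\in\Omega)\geqslant1-\eta$ for large $N$, such that the following holds uniformly in $v,w\in\Omega$. The numbers $\sigma_k=s_k(vw)$ satisfy $|\sigma_{d-1}|,|\sigma_d|,|\sigma_{d+1}|\leqslant L$, and

{\rm(a)} $\sigma_d^2=\sigma_{d-1}\sigma_{d+1}+o(1)$ if $q_0\in\{0,1\}$;

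{\rm(b)} $\sigma_{d+2j}=\sigma_d+o(1)$ for each fixed integer $j$ if $0<q_0<1$.
\end{lemma}

The lemma is proved in the Supplementary material. Let $X=(X_\alpha)_{\alpha=1}^n$, $\sigma_k=s_k(XX')$, and $\mathcal A=\{X\in\Omega,\ X'\in\Omega\}$. Then $\sigma_d=\x^\top\x'/p$. The variables $X_\alpha X_\alpha'$ are independent with zero mean and unit variance, so
\begin{equation}\label{eq:orth}
\e\sigma_k\sigma_l=\one(k=l)\Big/\binom nk .
\end{equation}
We claim that, for every $\varepsilon>0$,
\[
P_\varepsilon:=p\,\p(\mathcal A,\ |\sigma_d|>\varepsilon)\to0 .
\]

Let $q_0\in\{0,1\}$. For large $N$, Lemma \ref{l1}(a) shows that on this event both $|\sigma_{d-1}|$ and $|\sigma_{d+1}|$ are at least $\varepsilon^2/(2L)$. By \eqref{eq:orth} and Chebyshev's inequality,
\[
P_\varepsilon\leqslant\frac{4L^2}{\varepsilon^4}\min\Big\{\frac{n-d+1}d,\ \frac{d+1}{n-d}\Big\}\to0 .
\]

Let $0<q_0<1$. Fix an integer $J\geqslant1$ and put $\bar\sigma=J^{-1}\sum_{j=1}^J\sigma_{d\pm2j}$, with the plus sign if $q_0\leqslant1/2$ and the minus sign otherwise. With this choice,
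\[
\frac1p\binom n{d\pm2j}\to\Big(\frac{1-q_0}{q_0}\Big)^{\pm2j}\geqslant1,
\]
so \eqref{eq:orth} gives $p\,\e\bar\sigma^2\leqslant1/J+o(1)$. By Lemma \ref{l1}(b), for large $N$ we have $|\bar\sigma|>\varepsilon/2$ on the event in question. Hence $\limsup P_\varepsilon\leqslant4/(\varepsilon^2J)$. As $J$ is arbitrary, the claim follows.

For $\y=\x\one(X\in\Omega)$, we now obtain
\[
p^{-3}\e(\y^\top\y')^4=p\,\e\sigma_d^4\one(\mathcal A)\leqslant\varepsilon^2p\,\e\sigma_d^2+L^4P_\varepsilon=\varepsilon^2+o(1).
\]
Letting $\varepsilon\to0$ proves (B).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:4}]
If the MP law holds, then $R\pto1$ by Theorem \ref{th:2}, and $H\to0$ by Theorem \ref{th:5}. For the remaining assertions, we check the hypotheses of Theorem \ref{th:1}. Theorem \ref{th:3} gives (B) in all three cases; in (b), note that $H\leqslant2d$, so $d\to\infty$.

If $H\to0$, then $\e|R-1|\to0$ by Theorem \ref{th:5}, and (C) follows from \eqref{eq:swap} with $U=1$. This completes (a).

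If $H\to\infty$, then $R\pto0$. The matrix $\e[\x\x^\top/(1+\kappa R)]$ has trace norm $p\,\e[R/(1+\kappa R)]=o(p)$, so (C) holds with $\ell_N=0$. This proves (b).

In (c), Theorem \ref{th:5} gives $\e|R-W|\to0$. So $R$ converges in distribution to $\nu$, and (C) follows from \eqref{eq:swap} with $U=W$ and Lemma \ref{l2} below, which is proved in the Supplementary material.
\end{proof}

\begin{lemma}\label{l2}
Let $q\to0$, $H=O(1)$, and $\sum_\alpha h_\alpha^2=o(q)$. For every $\kappa>0$, there are numbers $\ell_N$ such that $\|\e[\x\x^\top/(1+\kappa W)]-\ell_NI_p\|_1=o(p)$.
\end{lemma}

\begin{proof}[Proof of Corollary \ref{cor}]
By Theorem \ref{th:1}, it is enough to prove (B), (C), and $R-W\pto0$. Each of these can be checked along subsequences, so let $H\to H_0\in[0,\infty]$. If $H_0\in\{0,\infty\}$, all three follow from the preceding proof and Theorem \ref{th:5}.

Let $0<H_0<\infty$. Then $\xi^2$ is not constant, and
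\[
H=d\,\e\min\{q(\xi^2-1)^2,|\xi^2-1|\}\geqslant\frac{d^2}n\,\e\min\{(\xi^2-1)^2,|\xi^2-1|\}.
\]
The inequality gives $q\to0$. The equality and dominated convergence then give $H=o(d)$, so $d\to\infty$. Also $\sum h_\alpha^2=qH^2/d=o(q)$. Thus the proof of Theorem \ref{th:4}(c) applies.

For the second assertion, fix $\tau$ and put $g(v)=(1+v)^{\ii\tau}-1-\ii\tau v$, so that $\e W^{\ii\tau}=(1+\e g(u_1))^n$. We have $n\,\e|g(u_1)|\one(u_1\leqslant0)=O(nq^2)\to0$ and
\[
n\,\e g(u_1)\one(u_1>0)=\int_0^\infty g'(v)\,n\p(\xi^2>1+v/q)\,dv\to\theta\int_0^\infty g'(v)v^{-\gamma}dv .
\]
The limit follows by dominated convergence, as the integrand is $O(\min\{v,1\}v^{-\gamma})$. So $\e W^{\ii\tau}$ tends to the right side of \eqref{eq:heavy}, which is continuous in $\tau$. L\'evy's continuity theorem, applied to $\ln W$, finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:5}]
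\emph{Upper bounds.} Write $u_\alpha=\chi_\alpha+\zeta_\alpha$, where $\chi_\alpha$ and $\zeta_\alpha$ are obtained by centring $u_\alpha\one(|u_\alpha|\leqslant1)$ and $u_\alpha\one(|u_\alpha|>1)$. Then $\e\chi_\alpha^2\leqslant h_\alpha$, $\e|\zeta_\alpha|\leqslant2h_\alpha$, and
\[
e_k(u)=\sum_{l=0}^k\sum_{i\in[n]_l}\zeta(i)\,e_{k-l}\big((\chi_\alpha)_{\alpha\notin i}\big).
\]
The two factors in each term are independent. We have $\sum_{i\in[n]_l}\e|\zeta(i)|\leqslant(2H)^l/l!$ and, by orthogonality, $\e\,e_j((\chi_\alpha)_{\alpha\notin i})^2\leqslant H^j/j!$. Therefore, for $b\geqslant1$,
\begin{equation}\label{eq:ek}
\sum_{k=0}^nb^k\,\e|e_k(u)|\leqslant e^{2bH}\sum_{j\geqslant0}\frac{b^jH^{j/2}}{\sqrt{j!}}\leqslant F(b^2H).
\end{equation}
Substituting $Z_\alpha=1+u_\alpha/q$ and expanding, we get
\[
W=\sum_{k=0}^ne_k(u),\qquad R=\sum_{k=0}^n\pi_ke_k(u),\qquad\pi_k=\prod_{j=0}^{k-1}\frac{(1-j/d)_+}{1-j/n}\in[0,1].
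\]
Here $\pi_0=1$ and $1-\pi_k\leqslant\binom k2/d\leqslant2^k/d$. The upper bounds follow from \eqref{eq:ek} with $b=1$ and $b=2$.

\emph{Lower bound.} Let $H>0$. The variable $U$ is the average of $Z(\iota)$ over a random set $\iota$. For $U=R$, this set is uniform in $[n]_d$; for $U=W$, it contains each index independently with probability $q$. In both cases the events $\{\alpha\in\iota\}$ have probability $q$ and are nonpositively correlated. The probability measure $d\mathbb Q=U\,d\p$ is the corresponding mixture of the measures $Z(\iota)\,d\p$, under each of which the $Z_\alpha$ are independent.

Put $g_\alpha=\min\{u_\alpha,1\}$ and $V=\sum_\alpha(g_\alpha-\e g_\alpha)$. Since $u_\alpha\geqslant-1$,
\[
\e u_\alpha g_\alpha=h_\alpha,\qquad\e g_\alpha^2\leqslant h_\alpha,\qquad\e u_\alpha g_\alpha^2\leqslant h_\alpha .
\]
Under $\p$, the variable $V$ has mean $0$ and variance at most $H$. Under $Z(\iota)\,d\p$, its mean is $\sum_{\alpha\in\iota}h_\alpha/q$. As a function of $\iota$, this sum has average $H$ and variance at most $\sum h_\alpha^2/q\leqslant2H$, because $h_\alpha\leqslant2q$. The variance of $V$ under $Z(\iota)\,d\p$, averaged over $\iota$, is at most $\sum\e(1+u_\alpha)g_\alpha^2\leqslant2H$. So under $\mathbb Q$, the variable $V$ has mean $H$ and variance at most $4H$. By the Cauchy-Schwarz inequality,
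\[
H^2=\big(\e(U-1)(V-H/2)\big)^2\leqslant\e|U-1|\cdot\e(U+1)(V-H/2)^2\leqslant\e|U-1|\,(5H+H^2/2),
\]
which is the required bound.
\end{proof}

\section*{Supplementary material}

\begin{proof}[Proof of Lemma \ref{l1}]
The argument imitates the three-term recurrence for Krawtchouk polynomials.

\emph{The case $q_0=0$.} For $z\in\bR^n$ and $0\leqslant k<n$,
\begin{equation}\label{eq:rec}
s_1(z)s_k(z)=\Big(1-\frac kn\Big)s_{k+1}(z)+r_k(z),\qquad r_k(z):=\frac1{n\binom nk}\sum_{i\in[n]_k}\sum_{\beta\in i}z_\beta\,z(i).
\end{equation}
The polynomials $s_k$ and $r_k$ have nonnegative coefficients, so by the Cauchy-Schwarz inequality,
\begin{equation}\label{eq:CS}
s_k(vw)^2\leqslant s_k(v^2)s_k(w^2),\qquad r_k(vw)^2\leqslant r_k(v^2)r_k(w^2).
\end{equation}
Let $k\in\{d-1,d\}$ and fix $K\geqslant1$. Then $\p(\max_\alpha u_\alpha>K)\leqslant H/K$. Using $Z_\beta^2\leqslant2+2u_\beta^2/q^2$ and \eqref{eq:reg}, we also get
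\[
\e r_k(Z)\one\big(\max_\alpha u_\alpha\leqslant K\big)\leqslant\frac k{n^2}\sum_\beta\e Z_\beta^2\one(u_\beta\leqslant K)\leqslant2q+\frac{2KH}d\to0 .
\]
As $H=O(1)$ and $K$ is arbitrary, $r_k(Z)\pto0$. Choose $\varepsilon_N\to0$ with $\p(r_{d-1}(Z)+r_d(Z)>\varepsilon_N)\to0$. Let $\Omega$ consist of all $v$ such that
\[
r_{d-1}(v^2)+r_d(v^2)\leqslant\varepsilon_N\quad\text{and}\quad s_k(v^2)\leqslant L:=5/\eta\quad\text{for }k\in\{1,d-1,d,d+1\}.
\]
Since $\e s_k(Z)=1$, Markov's inequality gives $\p(X\in\Omega)\geqslant1-4\eta/5-o(1)$. For $v,w\in\Omega$, by \eqref{eq:rec} and \eqref{eq:CS}, the numbers $\sigma_1,\sigma_{d-1},\sigma_d,\sigma_{d+1}$ are at most $L$ in absolute value, and
\[
\sigma_d=\sigma_1\sigma_{d-1}+o(1),\qquad\sigma_{d+1}=\sigma_1\sigma_d+o(1).
\]
Thus $\sigma_d^2$ and $\sigma_{d-1}\sigma_{d+1}$ both equal $\sigma_1\sigma_{d-1}\sigma_d+o(1)$.

\emph{The case $q_0>0$.} By \eqref{eq:ek}, the sums $\sum u_\alpha=e_1(u)$ and $\sum u_\alpha^2=e_1(u)^2-2e_2(u)$ are bounded in probability. As $q$ is bounded away from zero, there is a constant $K$ such that $\p(X\in\Omega)\geqslant1-\eta$ for
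\[
\Omega=\Big\{v:\ \sum_\alpha(v_\alpha^2-1)\leqslant K,\ \ \sum_\alpha(v_\alpha^2-1)^2\leqslant K\Big\}.
\]
Let $v,w\in\Omega$ and $z=vw$. The implied constants below depend only on $K$. From
$z_\alpha^2-1=(v_\alpha^2-1)+(w_\alpha^2-1)+(v_\alpha^2-1)(w_\alpha^2-1)$, we get
\[
\sum_\alpha(z_\alpha^2-1)\leqslant3K,\qquad\sum_\alpha(z_\alpha^2-1)^2\leqslant(2\sqrt K+K)^2 .
\]
By Maclaurin's inequality,
\begin{equation}\label{eq:mac}
\sigma_k^2\leqslant s_k(z^2)\leqslant s_1(z^2)^k\leqslant(1+3K/n)^n\leqslant e^{3K},\qquad0\leqslant k\leqslant n,
\end{equation}
so we can take $L=e^{3K/2}$.

Let $\iota$ be uniform in $[n]_k$, and let $\bar z(i)$ be the arithmetic mean of the $z_\alpha$ with $\alpha\in i$. The variance formula for sampling without replacement gives
\[
\e(\bar z(\iota)-\sigma_1)^2\leqslant\frac{s_1(z^2)}k\quad(k>0),\qquad\e(\bar z(\iota^c)-\sigma_1)^2\leqslant\frac{s_1(z^2)}{n-k}\quad(k<n).
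\]
We have $\sigma_k=\e z(\iota)$ and $\sigma_{k+1}=\e z(\iota)\bar z(\iota^c)$. So the Cauchy-Schwarz inequality and \eqref{eq:mac} yield
\begin{equation}\label{eq:up}
\sigma_{k+1}=\sigma_1\sigma_k+O\big((n-k)^{-1/2}\big),\qquad0\leqslant k<n .
\end{equation}
In the same way, $\e z(\iota)\bar z(\iota)=\sigma_1\sigma_k+O(k^{-1/2})$ for $k\geqslant1$. Given $\iota$, choose $\beta$ uniformly in $\iota$. Then $\iota\setminus\{\beta\}$ is uniform in $[n]_{k-1}$, and $\beta$ is uniform in $\{1,\ldots,n\}$. One more application of the Cauchy-Schwarz inequality gives
\[
\e z(\iota)\bar z(\iota)-\sigma_{k-1}=\e z(\iota\setminus\{\beta\})(z_\beta^2-1)=O(n^{-1/2}).
\]
Hence
\begin{equation}\label{eq:down}
\sigma_{k-1}=\sigma_1\sigma_k+O(k^{-1/2}),\qquad1\leqslant k\leqslant n .
\end{equation}
If $q_0=1$, then \eqref{eq:down} for $k=d$ and $k=d+1$ shows that $\sigma_d^2$ and $\sigma_{d-1}\sigma_{d+1}$ both equal $\sigma_1\sigma_d\sigma_{d+1}+o(1)$. This completes (a). If $0<q_0<1$, then \eqref{eq:up} and \eqref{eq:down} give $\sigma_{k+1}-\sigma_{k-1}=o(1)$ whenever $k-d$ is bounded. This proves (b).
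\end{proof}

\begin{proof}[Proof of Lemma \ref{l2}]
We may assume that $q\leqslant1/2$, so $u_\alpha\geqslant-1/2$. For a complex $p\times p$ matrix $B$, define the seminorm
\[
\Delta(B)=p^{-1/2}\big\|B-p^{-1}(\tr B)I_p\big\|_2\leqslant p^{-1/2}\|B\|_2 .
\]
As $\|\cdot\|_1\leqslant\sqrt p\,\|\cdot\|_2$, it suffices to show that $\Delta(\e[\x\x^\top/(1+\kappa W)])\to0$. Put $B^\tau=\e\,\x\x^\top W^{-1/2+\ii\tau}$. The classical identity
\[
\frac1{1+r}=\int_\bR\frac{r^{-1/2+\ii\tau}}{2\cosh\pi\tau}\,d\tau,\qquad r>0,
\]
gives
\[
\Delta\Big(\e\frac{\x\x^\top}{1+\kappa W}\Big)\leqslant\kappa^{-1/2}\int_\bR\frac{\Delta(B^\tau)}{2\cosh\pi\tau}\,d\tau .
\]
If $(\x',W')$ is an independent copy of $(\x,W)$, then
\[
\|B^\tau\|_2^2=\e(\x^\top\x')^2(WW')^{-1/2}(W/W')^{\ii\tau}\leqslant\|B^0\|_2^2 .
\]
By dominated convergence, it is therefore enough to prove that $\|B^\tau\|_2^2=O(p)$ and $\Delta(B^\tau)\to0$ for each fixed $\tau$. Below, $C$ denotes constants depending only on $\tau$ and $\sup_NH$.

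Let $\phi_\alpha=(1+u_\alpha)^{-1/2+\ii\tau}$, $a_\alpha=\e\phi_\alpha$, $b_\alpha=\e X_\alpha\phi_\alpha$, and $c_\alpha=\e Z_\alpha\phi_\alpha$. By independence,
\[
B^\tau_{ij}=\prod_{\alpha\notin i\cup j}a_\alpha\prod_{\alpha\in i\triangle j}b_\alpha\prod_{\alpha\in i\cap j}c_\alpha,\qquad i,j\in[n]_d .
\]
Since $|\phi_\alpha-1|\leqslant C\min\{|u_\alpha|,1\}$ and $\e X_\alpha=\e u_\alpha=0$,
\begin{equation}\label{eq:abc}
|b_\alpha|^2\leqslant\e|\phi_\alpha-1|^2\leqslant Ch_\alpha,\qquad|c_\alpha-a_\alpha|=\frac{|\e u_\alpha(\phi_\alpha-1)|}q\leqslant\frac{Ch_\alpha}q .
\end{equation}
Next, $(1+v)^{-1/2}\leqslant1-v/2+C\min\{v^2,|v|\}$ for $v\geqslant-1/2$, so $\e|\phi_\alpha|\leqslant1+Ch_\alpha$. As $|\phi_\alpha|$ is a decreasing function of $Z_\alpha$, we also have $\e Z_\alpha|\phi_\alpha|\leqslant\e|\phi_\alpha|$. Thus $|a_\alpha|,|c_\alpha|\leqslant1+Ch_\alpha$, and any product of such factors with distinct indices is at most $C$ in modulus.

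Consider the off-diagonal entries. For fixed $i$ and $j\neq i$, the sets $i\triangle j$ are distinct, and each of them meets $i$. By \eqref{eq:abc},
\[
\frac1p\sum_{i\neq j}|B^\tau_{ij}|^2\leqslant\frac Cp\sum_{i}\sum_{\beta\in i}|b_\beta|^2\prod_\alpha(1+|b_\alpha|^2)\leqslant CqH\to0 .
\]
The diagonal entries $f(i)=B^\tau_{ii}$ are bounded by $C$, so $\|B^\tau\|_2^2=O(p)$.

It remains to show that $\var f(\iota)\to0$ for $\iota$ uniform in $[n]_d$. The spectral gap of the Bernoulli-Laplace model \cite{DS} gives the Poincar\'e inequality
\[
\var f(\iota)\leqslant\frac1{2n}\sum_{\alpha<\beta}\e|f(\iota^{\alpha\beta})-f(\iota)|^2,
\]
where $\iota^{\alpha\beta}$ is the image of $\iota$ under the transposition of $\alpha$ and $\beta$. The difference vanishes unless exactly one of $\alpha,\beta$ lies in $\iota$, which has probability at most $2q$. In that case, by \eqref{eq:abc}, its modulus is at most $C|c_\alpha a_\beta-a_\alpha c_\beta|\leqslant C(h_\alpha+h_\beta)/q$. Hence $\var f(\iota)\leqslant C\sum_\alpha h_\alpha^2/q\to0$.
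\end{proof}

\begin{thebibliography}{99}

\bibitem{AW} R. Ahlswede and A. Winter, Strong converse for identification via quantum channels, \emph{IEEE Trans. Inform. Theory} 48 (2002).

\bibitem{BZ} Z. Bai and W. Zhou, Large sample covariance matrices without independence structures in columns, \emph{Statist. Sinica} 18 (2008).

\bibitem{BVZ} J. Bryson, R. Vershynin, and H. Zhao, Marchenko-Pastur law with relaxed independence conditions, \emph{Random Matrices Theory Appl.} 10 (2021); arXiv:1912.12724.

\bibitem{CM} F. Cheng and D. Mikulincer, Marchenko-Pastur law for tensor powers of exchangeable unconditional vectors, arXiv:2607.21759 (2026).

\bibitem{DS} P. Diaconis and M. Shahshahani, Time to reach stationarity in the Bernoulli-Laplace diffusion model, \emph{SIAM J. Math. Anal.} 18 (1987).

\bibitem{D} S. Diaconu, On empirical spectral distributions for random tensor product models, arXiv:2602.01242 (2026).

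\bibitem{EK} N. El Karoui and H. Koesters, Geometric sensitivity of random matrix results: consequences for shrinkage estimators of covariance and related statistical methods, arXiv:1105.1404 (2011).

\bibitem{EH} A. J. van Es and R. Helmers, Elementary symmetric polynomials of increasing order, \emph{Probab. Theory Related Fields} 80 (1988).

\bibitem{MP} V. A. Marchenko and L. A. Pastur, Distribution of eigenvalues for some sets of random matrices, \emph{Math. USSR-Sb.} 1 (1967).

\bibitem{PP} A. Pajor and L. Pastur, On the limiting empirical measure of eigenvalues of the sum of rank one matrices with log-concave distribution, \emph{Studia Math.} 195 (2009).

\bibitem{X1} X. Xie, Critical tensor covariance at the Marchenko-Pastur threshold, arXiv:2608.18293 (2026).

\bibitem{X2} X. Xie, Radial Marchenko-Pastur laws: projection characterizations and rigidity, arXiv:2609.08328 (2026).

\bibitem{Y16} P. Yaskov, Necessary and sufficient conditions for the Marchenko-Pastur theorem, \emph{Electron. Commun. Probab.} 21 (2016), no. 73.

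\bibitem{Y23} P. Yaskov, Marchenko-Pastur law for a random tensor model, \emph{Electron. Commun. Probab.} 28 (2023); arXiv:2111.04296. Theorem numbers refer to the arXiv version of November 2021.

\bibitem{Y24} P. Yaskov, Sufficient conditions for the Marchenko-Pastur theorem, \emph{Theory Probab. Appl.} 68 (2024), 657--673.

\bibitem{Y25} P. Yaskov, A remark on the spectrum of sample covariance matrices from large random tensors, \emph{ALEA Lat. Am. J. Probab. Math. Stat.} 22 (2025).

\end{thebibliography}

\end{document}
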